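\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\gs}{\mathsf{s}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\begin{document}

\title[Growth and sublinear bilipschitz equivalence]{On the growth of sublinearly bilipschitz equivalent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that sublinearly bilipschitz equivalences (SBE) of groups preserve polynomial growth and subexponential growth, and asked whether they preserve the growth type. We show that they do not. There are continuum many groups of intermediate growth with pairwise incomparable growth functions, any two of which are isometric up to an additive error $O(r^{11/12})$ at distance $r$ from the origin.

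On the other hand, we prove that every SBE of groups preserves the logarithm of the growth function, up to a linear change of variable and a factor tending to~$1$. So growth exponents are SBE-invariants, and a group that is SBE to Grigorchuk's group has exactly the same growth type. Finally, the growth type of every finitely generated group is preserved if the error term tends to infinity slowly enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sublinearly bilipschitz maps and growth}

In a pointed metric space, write $|x|$ for the distance from $x$ to the base-point. Let $v\ge1$ be a non-decreasing function with $v(2r)=O(v(r))$ and $v(r)=o(r)$. A map $f:X\to Y$ is an \emph{$O(v)$-bilipschitz embedding} if, for some constants $K,C\ge1$ and all $x,x'\in X$,
\[K^{-1}d(x,x')-Cv(|x|+|x'|)\le d(f(x),f(x'))\le Kd(x,x')+Cv(|x|+|x'|).\]
It is an \emph{$O(v)$-SBE} if in addition $d(y,f(X))=O(v(|y|))$ for $y\in Y$. When $v$ is not specified, we speak of sublinearly bilipschitz embeddings and of SBEs. These notions come from Cornulier's papers \cite{CoI,Cor}; for bounded $v$, the $O(v)$-SBEs are the quasi-isometries. We call \emph{$O(v)$-isometry} an $O(v)$-SBE with $K=1$. An $O(v)$-isometry induces an isometry of asymptotic cones, for every choice of ultrafilter and scaling sequence.

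A compactly generated locally compact group $G$ is endowed with the word metric of a compact symmetric generating neighborhood of $1$. Let $V_G(r)$ be the left Haar measure of a closed $r$-ball. We use the counting measure when $G$ is discrete, and in general we normalize the measure so that $V_G(1)\ge1$. Write $V\preceq V'$ if $V(r)\le CV'(Cr)$ for some $C$ and all $r\ge1$, and write $V\simeq V'$ if $V\preceq V'\preceq V$. The $\simeq$-class of $V_G$, called the growth type of $G$, is a quasi-isometry invariant.

Cornulier showed that SBEs of groups respect the division into polynomial, intermediate and exponential growth \cite[Theorem 1.2]{Cor}. He then asked whether two SBE groups can have different growth types \cite[Question 3.8]{Cor}. For graphs, this happens in the strongest way: a ray is SBE to trees of arbitrarily fast subexponential growth \cite[Example 3.1]{Cor}. For groups, we find that the growth type can change, but only within narrow limits.

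\subsection{Invariance of logarithmic growth}

The following theorem is proved in \S\ref{s_inv}.

\begin{thm}\label{t_log}
Let $G,H$ be compactly generated locally compact groups, and suppose that there is a sublinearly bilipschitz embedding $G\to H$. Then there is a constant $C$ such that, for every $\eps>0$, we have
\[V_G(r)\le C_\eps\, V_H(Cr)^{1+\eps}\]
for some constant $C_\eps$ and all $r\ge1$.
\end{thm}

In particular, polynomial growth is an SBE-invariant for elementary reasons; the proof in \cite{Cor} uses Gromov's theorem. In intermediate growth we obtain new invariants.

\begin{cor}\label{c_reg}
Let $G,H$ be non-compact, compactly generated locally compact groups that are SBE.
\begin{enumerate}
\item They have the same upper and lower growth exponents, defined as the upper and lower limits of $\log\log V(r)/\log r$.
\item If $V_H^2\preceq V_H$, then $V_G\simeq V_H$.
\end{enumerate}
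\end{cor}

\begin{ex}
1) The first Grigorchuk group $\Gamma$ is commensurable to $\Gamma\times\Gamma$ \cite[Chap.~VIII]{dlH}, so $V_\Gamma^2\simeq V_\Gamma$. Hence every group that is SBE to $\Gamma$ has the growth type of $\Gamma$.

2) Bartholdi and Erschler \cite{BE2} constructed groups of growth $\simeq\exp(r^\beta)$ for all $\beta\in[\alpha,1]$, where $\alpha\approx0.7674$. By Corollary \ref{c_reg}, these groups are pairwise non-SBE.
\end{ex}

\subsection{Non-invariance of the growth type}

One cannot take $\eps=0$ in Theorem \ref{t_log}, even for $O(v)$-isometries with a power-saving error. This answers Cornulier's question.

\begin{thm}\label{t_ex}~
\begin{enumerate}
\item There are continuum many finitely generated groups of intermediate growth that are pairwise $O(r^{11/12})$-isometric, and whose growth functions are pairwise incomparable for $\preceq$.
\item There are finitely generated groups $G,H$ of intermediate growth, $O(v)$-isometric for some sublinear $v$, and radii $r_i\to\infty$, such that for every $C\ge1$ and all large $i$,
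\[\frac{V_G(r_i)}{V_H(Cr_i)}\ge\exp\Big(\frac{r_i}{(\log r_i)^9}\Big)
\quad\text{and}\quad
\frac{\log V_G(r_i)}{\log V_H(Cr_i)}\ge1+\frac1{(\log r_i)^{4}}.\]
\end{enumerate}
\end{thm}

Two finitely generated nilpotent groups are SBE if and only if they are integrably measure equivalent: both conditions mean that the associated Carnot groups are isomorphic. For measure equivalence this is due to Austin \cite{Aus} in one direction, and to Delabie, Llosa Isenrich and Tessera \cite{DLT} in the other. Bowen proved that integrably measure equivalent groups have the same growth type \cite[Theorem B.2]{Aus}. So the two relations already differ in subexponential growth:

\begin{cor}
There are continuum many finitely generated groups of subexponential growth that are pairwise SBE, with isometric asymptotic cones, and no two of which are integrably measure equivalent.\qed
\end{cor}

Here is the idea of the examples. They are extensions of one fixed group by a direct sum of discrete tori $(\Z/m_i\Z)^{N_i}$, where $N_i$ is much larger than $m_i$. Replacing $m_i$ with $m_i+1$ changes distances by a proportion of about $1/m_i$, which tends to zero. However, it multiplies the cardinal of the torus by about $\exp(N_i/m_i)$. If the quotient group grows slowly at the scale of the diameter of the torus, then no linear change of the radius makes up for this factor.

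To produce such extensions in \S\ref{s_con}, we use two known constructions. One is the permutational wreath product over Grigorchuk's group, whose growth was computed by Bartholdi and Erschler \cite{BE1}. The other is Kassabov and Pak's method \cite{KP} of decorating sparse levels of the binary tree with finite groups of logarithmic diameter, and taking a diagonal product. Theorem \ref{t_ex} is then proved in \S\ref{s_quo}.

\subsection{Slow error terms}

Theorem \ref{t_ex} cannot hold for every unbounded error term. Using the structure theory of approximate groups, we show in \S\ref{s_slow}:

\begin{prop}\label{p_slow}
There is an unbounded function $v$ such that any two $O(v)$-SBE finitely generated groups have the same growth type.
\end{prop}

We do not know where the transition occurs.

\begin{que}
Do $O(\log r)$-SBE finitely generated groups always have the same growth type?
\end{que}

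This paper is only about growth. It does not settle the questions of \cite{Cor} on optimal error terms for nilpotent groups, or on hyperbolic groups.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Invariance results}\label{s_inv}

\subsection{Counting at all scales}

The proof of \cite[Proposition 3.6]{Cor} counts points at a single scale. In a group, all balls of a given radius have the same volume, so such a count can be iterated. Each step loses a bounded range of scales. We make the total loss small by averaging over the positions of the steps.

\begin{proof}[Proof of Theorem \ref{t_log}]
Let $f:G\to H$ be the embedding. There is $K\ge1$ with the following property: for each $L\ge1$, if $r$ is large enough and $s=r/L$, then
\[|f(x)|\le Kr,\qquad d(f(x),f(x'))\ge\frac{d(x,x')}K-\frac s{2K}\qquad\text{whenever }|x|,|x'|\le r.\]
Set $b=4K$. Consider a subset $Z$ of the centered $r$-ball of $G$ whose points are at pairwise distance $>s$. The balls of radius $s/b$ around the points $f(z)$, $z\in Z$, are disjoint and lie in the centered $br$-ball of $H$. So $\#Z\le V_H(br)/V_H(s/b)$. If $Z$ is maximal, the $s$-balls around its points cover the $r$-ball. Therefore
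\begin{equation}\label{e_one}
\frac{V_G(r)}{V_G(s)}\le\frac{V_H(br)}{V_H(s/b)}.
\end{equation}

For $j\ge0$, write $\varphi_j=\log V_G(b^j)$ and $\psi_j=\log V_H(b^j)$. These sequences are non-negative and non-decreasing. Fix an integer $m\ge1$, and apply (\ref{e_one}) with $L=b,\dots,b^m$. We obtain $j_0\ge m+1$ such that
\begin{equation}\label{e_step}
\varphi_j-\varphi_{j-t}\le\psi_{j+1}-\psi_{j-t-1},\qquad j\ge j_0,\quad 1\le t\le m.
\end{equation}

Let $J\ge j_0$ and $1\le t\le m$. Add up the inequalities (\ref{e_step}) along the sequence $J$, $J-t$, $J-t-m$, $J-t-2m,\dots$, stopped at its first term smaller than $j_0$. This gives
\[\varphi_J\le\varphi_{j_0}+\psi_{J+1}+\sum_{\substack{1\le k\le J-1\\ k\equiv J-t\ (\mathrm{mod}\ m)}}(\psi_{k+1}-\psi_{k-1}).\]
As $t$ varies, each $k\in\{1,\dots,J-1\}$ occurs exactly once. Moreover $\sum_{k=1}^{J-1}(\psi_{k+1}-\psi_{k-1})\le2\psi_J$. Averaging over $t$, we deduce
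\[\varphi_J\le\varphi_{j_0}+\Big(1+\frac2m\Big)\psi_{J+1}.\]
This also holds, trivially, for $J<j_0$. Given $r\ge1$, choose $J$ with $r\le b^J<br$. We get
\[V_G(r)\le e^{\varphi_{j_0}}\,V_H(b^2r)^{1+2/m}.\]
Since $b$ does not depend on $m$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_reg}]
Being SBE is a symmetric relation \cite[\S2]{Cor}. So Theorem \ref{t_log} gives $V_G\preceq V_H^2$ and $V_H\preceq V_G^2$, and (1) follows. If $V_H^2\preceq V_H$, then $V_G\preceq V_H$. Also $V_H^2\preceq V_H\preceq V_G^2$, and taking square roots yields $V_H\preceq V_G$.
\end{proof}

\subsection{Slow error terms}\label{s_slow}

We use the following consequence of a theorem of Breuillard, Green and Tao \cite[Theorem 1.13]{BGT}. For every $K$ there is $r_0(K)$ such that, if a finitely generated group satisfies $V(2r)\le KV(r)$ for some word metric and some integer $r\ge r_0(K)$, then it is virtually nilpotent.

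\begin{proof}[Proof of Proposition \ref{p_slow}]
By this result, there is an unbounded, increasing, concave, sublinear function $v\ge1$ such that every finitely generated group $H$ that is not virtually nilpotent satisfies
\[V_H(2r)\ge e^{v(r)}V_H(r)\qquad\text{for all large integers }r.\]

Let $f:G\to H$ be an $O(v)$-SBE of finitely generated groups. By symmetry, it is enough to prove that $V_G\preceq V_H$. For some integer $C\ge1$ and all $r\ge1$, the map $f$ sends the centered $r$-ball into the centered $Cr$-ball, with fibers of diameter $O(v(r))$. So there is an integer $k$ such that
\[V_G(r)\le e^{kv(r)}V_H(Cr).\]
If $H$ is not virtually nilpotent, the right-hand side is at most $V_H(2^kCr)$ for all large integers $r$, and we are done.

Otherwise $V_H\simeq r^D$ for some integer $D$. By Theorem \ref{t_log}, we have $V_G\preceq r^{D+1/2}$. By the theorems of Gromov and Bass--Guivarc'h (see \cite[Chap.~VII]{dlH}), the growth of $G$ is polynomial of integral degree. Hence $V_G\preceq r^D$.
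\end{proof}

\section{A group with normal lattices of large rank}\label{s_con}

This section is devoted to the following proposition. The rest of the paper only uses its statement. We write $\|\cdot\|$ for the $\ell^1$-norm on $\Z^N$. Quotient groups are always endowed with the image of the given generating subset.

\begin{prop}\label{p_E}
There are a finitely generated group $E$, integers $N_i\ge3$ $(i\ge1)$ with $N_{i+1}\ge\exp(N_i)$, normal subgroups $\Lambda_i$ of $E$ identified with $\Z^{N_i}$ and generating their direct sum $\Lambda$, and maps $\pi_i:E\to\Z^{N_i}$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item\label{Ea} The map $\pi_i$ is $1$-Lipschitz, $\pi_i(1)=0$, and $\pi_i(\lambda g)=\lambda_i+\pi_i(g)$ for all $\lambda=(\lambda_j)\in\Lambda$ and $g\in E$.
\item\label{Eb} We have $d(g,\lambda g)\le(\log N_i)^2\|\lambda\|$ for all $\lambda\in\Lambda_i$ and $g\in E$.
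\item\label{Ec} The elements of $\Lambda$ of length $\le2N_i^2$ lie in $\Lambda_1\oplus\dots\oplus\Lambda_i$.
\item\label{Ed} We have $\log V_{E/\Lambda}(r)\le r^{7/9}$ whenever $N_i\le r\le N_i^2$.
\item\label{Ee} The group $E/\Lambda$ surjects onto the first Grigorchuk group.
\end{enumerate}
\end{prop}

\subsection{The Grigorchuk recursion}

See \cite[Chap.~VIII]{dlH} for background. Consider the free product
\[\GG=\langle\ga,\gb,\gc,\gd\mid \ga^2,\gb^2,\gc^2,\gd^2,\gb\gc\gd\rangle=\Z/2\Z\ast(\Z/2\Z)^2.\]
If $\Omega$ is a $\GG$-set, then $\{0,1\}\times\Omega$ is a $\GG$-set as well: $\ga$ switches the first coordinate, and
\begin{align*}
\gb(0,\omega)&=(0,\ga\omega),&\gc(0,\omega)&=(0,\ga\omega),&\gd(0,\omega)&=(0,\omega),\\
\gb(1,\omega)&=(1,\gc\omega),&\gc(1,\omega)&=(1,\gd\omega),&\gd(1,\omega)&=(1,\gb\omega).
\end{align*}
By iteration, $\GG$ acts on $\{0,1\}^n\times\Omega$. This action has the form
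\[g(u,\omega)=(gu,\,g|_u\,\omega),\]
where $gu\in\{0,1\}^n$ and the \emph{section} $g|_u\in\GG$ do not depend on $\Omega$. The same formulas define an action on $\{0,1\}^\N$. The group of permutations so obtained is the first Grigorchuk group $\Gamma$. It is a torsion group \cite{Gr1} of intermediate growth \cite{Gr2}. The four generators are nontrivial in $\Gamma$. The sequence $\rho=111\cdots$ is fixed by $\gb,\gc,\gd$, and not by $\ga$.

We recall two standard facts.

\begin{lem}\label{l_std}~
\begin{enumerate}
\item Given $g\in\GG$, if $n$ is large enough, then $g|_u\in\{1,\ga,\gb,\gc,\gd\}$ for all $u\in\{0,1\}^n$.
\item Let $\GG_n$ be the stabilizer of $1^n\in\{0,1\}^n$. The homomorphism $\theta_n:\GG_n\to\GG$, $g\mapsto g|_{1^n}$, is surjective, and $\GG$ is transitive on $\{0,1\}^n$.
\end{enumerate}
\end{lem}
\begin{proof}
A reduced word of length $k$ has at most $(k+1)/2$ letters other than $\ga$. So its sections at the first level have length at most $(k+1)/2$. This implies (1).

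The homomorphism $\theta_1$ maps $\ga\gb\ga,\gd,\gb,\gc$ to $\ga,\gb,\gc,\gd$, so it is surjective. Both assertions of (2) follow by induction on $n$.
\end{proof}

\subsection{Wreath products}

Let $F=\GG\ast\langle\gs\rangle$, where $\gs$ has infinite order. We use the generating subset $\{\ga,\gb,\gc,\gd,\gs^{\pm1}\}$. Let $X$ be the orbit $\Gamma\rho$, and let
\[W=\Z^{(X)}\rtimes\Gamma,\]
where $\Z^{(X)}$ is the group of finitely supported functions on $X$. Mapping $\gs$ to the Dirac function $\delta_\rho$ makes $W$ a quotient of $F$. Bartholdi and Erschler proved that $V_W\simeq\exp(r^\alpha\log r)$, with $\alpha\approx0.7674$ \cite[Lemma 5.1, for $A=\Z$]{BE1}. We only need that
\begin{equation}\label{e_BE}
\log V_W(r)=o(r^{7/9}).
\end{equation}

Now let $\Omega$ be a finite $\GG$-set with a point $o$ fixed by $\gb,\gc,\gd$. For $n\ge1$, set $Y=\{0,1\}^n\times\Omega$ and $y=(1^n,o)$. Define $L(n,\Omega)$ as the image of the homomorphism
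\[F\to\Z^Y\rtimes\mathrm{Sym}(Y)\]
that is given on $\GG$ by the action on $Y$, and that maps $\gs$ to $\delta_y$.

\begin{lem}\label{l_conv}
Let $w\in F$ be trivial in $W$. If $n$ is large enough, then $w$ is trivial in $L(n,\Omega)$ for every $(\Omega,o)$ as above.
\end{lem}
\begin{proof}
Write $w=\big(\prod_kg_k\gs^{e_k}g_k^{-1}\big)g$ with $g,g_k\in\GG$. The assumption means that $g$ is trivial in $\Gamma$ and that $\sum_ke_k\delta_{g_k\rho}=0$. Take $n$ so large that Lemma \ref{l_std}(1) applies to $g$ and to all $g_l^{-1}g_k$.

The sections of $g$ at level $n$ are trivial in $\Gamma$, hence equal to $1$. So $g$ acts trivially on $Y$. If $g_k\rho=g_l\rho$, then $g_l^{-1}g_k$ fixes $1^n$, and its section at $1^n$ fixes $\rho$. This section thus lies in $\{1,\gb,\gc,\gd\}$ and fixes $o$. Hence $g_ky=g_ly$. It follows that $\sum_ke_k\delta_{g_ky}=0$.
\end{proof}

\subsection{Lattices with short bases}

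Consider the homographies
\[\ga:z\mapsto1-z,\qquad\gb:z\mapsto-z,\qquad\gc:z\mapsto1/z,\qquad\gd:z\mapsto-1/z.\]
Let $p\equiv1\pmod4$ be a prime. Since $-1$ is a square in $\F_p$, they define a homomorphism from $\GG$ to $A_p=\mathrm{PSL}_2(\F_p)$. The elements $\ga\gb:z\mapsto z+1$ and $\gd$ are the standard generators of $A_p$. It is a classical consequence of Selberg's theorem that the corresponding Cayley graphs are expanders \cite[Theorem 4.4.2]{Lub}. In particular,
\begin{equation}\label{e_diam}
\mathrm{diam}(A_p)=O(\log p).
\end{equation}

Let $\Omega_p=A_p/\langle\gb,\gc\rangle$, and let $o$ be the trivial coset. For $Y=\{0,1\}^n\times\Omega_p$, define $\Lambda(n,p)\subset\Z^Y$ as the subgroup of functions with zero sum on each fiber $\{u\}\times\Omega_p$. It is $\GG$-invariant, and it has the basis
\[e_{u,\omega}=\delta_{(u,\omega)}-\delta_{(u,o)},\qquad u\in\{0,1\}^n,\ \omega\in\Omega_p\smallsetminus\{o\}.\]
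Its rank is $N(n,p)=2^n(\#\Omega_p-1)\ge p$.

\begin{lem}\label{l_short}
Fix $n\ge1$ and a homomorphism $F\to Q$ such that the image of $\GG$ is a torsion group. There is a constant $C$ such that, for all large primes $p\equiv1\pmod4$, each $e_{u,\omega}$ is the image in $L(n,\Omega_p)$ of an element of $F$ that has length $\le C\log p$ and is trivial in $Q$.
\end{lem}
\begin{proof}
In this proof, the implied constants do not depend on $p$. By Lemma \ref{l_std}(2), some element of $\GG_n$ is mapped to $\ga\gb$ by $\theta_n$. For some $k\ge1$, its $k$th power $t$ is trivial in $Q$. The image $\tau$ of $\theta_n(t)$ in $A_p$ is the translation $z\mapsto z+k$. Assume that $p>k$.

The translations $z\mapsto z+kx^2$, for $x\in\F_p^*$, are conjugate to $\tau$ in $A_p$. Every element of $\F_p$ is a sum of two squares, so every translation is a product of at most two conjugates of $\tau$. Moreover, every matrix in $\mathrm{SL}_2(\F_p)$ is a product of at most four upper or lower unitriangular matrices. Hence every element of $A_p$ is a product of at most eight conjugates of $\tau$.

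Fix a $\theta_n$-preimage of each generator of $\GG$. By (\ref{e_diam}), the conjugating elements lift to elements of $\GG_n$ of length $O(\log p)$. So, for each $\omega\in\Omega_p$, there is a product $h_\omega$ of conjugates of $t$, of length $O(\log p)$, such that $h_\omega y=(1^n,\omega)$. It is trivial in $Q$.

For each $u\in\{0,1\}^n$, fix $g_u\in\GG$ with $g_u1^n=u$. Consider the elements
\[(g_uh_\omega)\,\gs\,(g_uh_\omega)^{-1},\qquad\omega\in\Omega_p.\]
They have length $O(\log p)$, and they all have the same image in $Q$. Their images in $L(n,\Omega_p)$ are the Dirac functions at all the points of $\{u\}\times\Omega_p$. The quotient of two of them is the required element.
\end{proof}

\subsection{The diagonal product}

\begin{proof}[Proof of Proposition \ref{p_E}]
We choose integers $n_i$ and primes $p_i\equiv1\pmod4$ by induction on $i\ge1$, and write
\[Y_i=\{0,1\}^{n_i}\times\Omega_{p_i},\quad L_i=L(n_i,\Omega_{p_i}),\quad\Lambda_i=\Lambda(n_i,p_i),\quad N_i=N(n_i,p_i).\]
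Set $N_0=1$. At step $i$, we first use Lemma \ref{l_conv} to choose $n_i$ so that, whatever $p_i$ is,
\begin{enumerate}[(i)]
\item every element of $F$ of length $\le2N_{i-1}^2$ that is trivial in $W$ is trivial in $L_i$.
\end{enumerate}
We then take $p_i$ so large that $N_i\ge\exp(N_{i-1})$, and that
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item each basis vector of $\Lambda_i$ is the image in $L_i$ of an element of $F$ of length $\le\frac12(\log N_i)^2$ that is trivial in $W,L_1,\dots,L_{i-1}$;
\item $V_W(r)\prod_{j\le i}V_{L_j/\Lambda_j}(r)\le\exp(r^{7/9})$ for all $r\ge N_i$.
\end{enumerate}

Condition (ii) holds for large $p_i$ by Lemma \ref{l_short}. Indeed, the image of $\GG$ in $W\times\prod_{j<i}L_j$ lies in the torsion group $\Gamma\times\prod_{j<i}\mathrm{Sym}(Y_j)$. In particular, $\Lambda_i$ is a normal subgroup of $L_i$.

To check (iii), note that an element $(f,\sigma)$ of $L_j$ is determined modulo $\Lambda_j$ by $\sigma$ and by the sums of $f$ on the $2^{n_j}$ fibers. In turn, $\sigma$ is determined by a permutation of $\{0,1\}^{n_j}$ and by $2^{n_j}$ elements of $A_{p_j}$. So
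\[V_{L_j/\Lambda_j}(r)\le(2^{n_j})!\,\big((2r+1)p_j^3\big)^{2^{n_j}}.\]
If $r\ge N_i$, then $r\ge p_i$. Hence the product of these bounds over $j\le i$ is at most $r^C$, with $C$ independent of $p_i$. By (\ref{e_BE}), condition (iii) holds for large $p_i$.

Define $E$ as the image of $F$ in $W\times\prod_{i\ge1}L_i$. By (i), the elements of $F$ given by (ii) are also trivial in $L_j$ for all $j>i$. So $E$ contains the subgroup $\Lambda_i$ of the factor $L_i$. These subgroups are normal in $E$ and generate their direct sum $\Lambda$. We identify $\Lambda_i$ with $\Z^{N_i}$ using the basis $(e_{u,\omega})$. In other words, we restrict functions to
\[Y_i^*=\{(u,\omega)\in Y_i:\omega\ne o\}.\]

(\ref{Ea}) If $g\in E$ has image $(f,\sigma)$ in $L_i$, let $\pi_i(g)$ be the restriction of $f$ to $Y_i^*$. Multiplying $g$ on the right by a generator either leaves $f$ unchanged, or adds or subtracts a Dirac function. Multiplying $g$ on the left by $\lambda\in\Lambda$ adds $\lambda_i$ to $f$.

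(\ref{Eb}) As a function on $Y_i$, the element $\lambda$ has $\ell^1$-norm at most $2\|\lambda\|$. Its conjugate $g^{-1}\lambda g$ is obtained by permuting $Y_i$, so $\|g^{-1}\lambda g\|\le2\|\lambda\|$. By (ii), we deduce $d(g,\lambda g)=|g^{-1}\lambda g|\le(\log N_i)^2\|\lambda\|$.

(\ref{Ec}) Such an element is trivial in $W$. By (i), it is trivial in $L_j$ for all $j>i$.

(\ref{Ed}) Let $g,g'\in E$ have length $\le r\le N_i^2$. Suppose that they have the same image in $W$ and in $L_j/\Lambda_j$ for all $j\le i$. By (i), the element $g^{-1}g'$ is trivial in $L_j$ for all $j>i$. So it belongs to $\Lambda$. Hence $V_{E/\Lambda}(r)$ is bounded by the left-hand side of (iii).

(\ref{Ee}) The group $E/\Lambda$ surjects onto $W$, hence onto $\Gamma$.
\end{proof}

\section{Sublinearly isometric quotients}\label{s_quo}

Let $E$ be as in Proposition \ref{p_E}, and write $\ell_i=(\log N_i)^2$. Fix a sequence $(k_i)$ of positive integers such that
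\begin{equation}\label{e_k}
\sum_i\frac{\ell_i}{k_i}<\infty\qquad\text{and}\qquad k_i=O(N_i^{1/9}).
\end{equation}
Let $\mathcal M$ be the set of sequences $m=(m_i)$ with $m_i\in\{k_i,k_i+1\}$ for all $i$. For $m\in\mathcal M$, define
\[G_m=E\Big/\bigoplus_im_i\Lambda_i.\]
Let $q_m:E\to G_m$ be the projection, and let $V_m$ be the growth function of $G_m$.

\subsection{Comparing distances}

Define
\[e(r)=\sum_i\ell_i\min\Big(\frac r{k_i},\,k_iN_i\Big).\]
This function is non-decreasing and concave, with $e(0)=0$. So $e(Cr)\le Ce(r)$ for all $C\ge1$. By (\ref{e_k}) and dominated convergence, $e(r)/r$ is bounded and tends to $0$ as $r\to\infty$.

\begin{prop}\label{p_iso}
For all $m,m'\in\mathcal M$, there is an $O(1+e)$-isometry $G_m\to G_{m'}$.
\end{prop}
\begin{proof}
For $t\in\Z$, set
\[\kappa_i(t)=(m_i'-m_i)\Big\lfloor\frac t{m_i}+\frac12\Big\rfloor.\]
Then
\[|\kappa_i(t)|\le2|t|/k_i\qquad\text{and}\qquad\kappa_i(t+m_i)=\kappa_i(t)+m_i'-m_i.\]
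Apply $\kappa_i$ coordinatewise to vectors. For $g\in E$, set $\kappa(g)=\big(\kappa_i(\pi_i(g))\big)_i$. By Proposition \ref{p_E}(\ref{Ea}), its $i$th component has norm at most $2|g|/k_i$. Since $k_i\to\infty$, only finitely many components are nonzero. So $\kappa(g)\in\Lambda$, and we can define
\[S:E\to E,\qquad S(g)=\kappa(g)g.\]

Given $(\lambda_i)\in\Lambda$, set $\mu=(m_i\lambda_i)$ and $\mu'=(m'_i\lambda_i)$. By Proposition \ref{p_E}(\ref{Ea}), we have $\kappa(\mu g)=\kappa(g)+\mu'-\mu$. Hence $S(\mu g)=\mu'S(g)$. So $S$ induces a map
\[\Phi:G_m\to G_{m'},\qquad\Phi\circ q_m=q_{m'}\circ S.\]

Every vector of $\Lambda_i$ is congruent modulo $m'_i$ to a vector of norm at most $k_iN_i$. So the $i$th component of $\kappa(g)$ is congruent modulo $m_i'$ to a vector of norm at most $\min(2|g|/k_i,k_iN_i)$. Applying Proposition \ref{p_E}(\ref{Eb}) to these vectors in turn, we obtain
\begin{equation}\label{e_close}
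d\big(\Phi(q_m(g)),q_{m'}(g)\big)\le2e(|g|),\qquad\forall g\in E.
\end{equation}

Let $x,x'\in G_m$ and $r=|x|+|x'|$. Choose a lift $g\in E$ of $x$ with $|g|=|x|$. Then choose a lift $g'$ of $x'$ with $d(g,g')=d(x,x')$. We have $|g|\le r$ and $|g'|\le2r$. Since $q_{m'}$ is $1$-Lipschitz, (\ref{e_close}) gives
\begin{equation}\label{e_lip}
d(\Phi(x),\Phi(x'))\le d(x,x')+6e(|x|+|x'|).
\end{equation}

Exchanging $m$ and $m'$, we obtain a map $\Psi:G_{m'}\to G_m$ satisfying the analogues of (\ref{e_close}) and (\ref{e_lip}). With $x$ and $g$ as above, set $z=q_{m'}(g)$. Then
\[|z|\le|x|,\qquad d(\Phi(x),z)\le2e(|x|),\qquad d(\Psi(z),x)\le2e(|x|).\]
In particular $|\Phi(x)|=O(|x|)$, and
\[d(\Psi\Phi(x),x)\le d(\Psi\Phi(x),\Psi(z))+d(\Psi(z),x)=O(e(|x|)).\]
Applying (\ref{e_lip}) for $\Psi$ to the points $\Phi(x),\Phi(x')$, we deduce
\[d(x,x')\le d(\Phi(x),\Phi(x'))+O\big(e(|x|+|x'|)\big).\]
Finally, by symmetry, $d(\Phi\Psi(z),z)=O(e(|z|))$ for all $z\in G_{m'}$. So $\Phi$ is an $O(1+e)$-isometry.
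\end{proof}

\subsection{Comparing volumes}

Define
\[r_i=\sum_{j\le i}\ell_jk_jN_j,\qquad M_i(m)=\prod_{j\le i}m_j^{N_j}.\]
By (\ref{e_k}), both $r_{i-1}$ and $\log M_{i-1}(m)$ are $O(N_{i-1}^2)$. Since $N_{i-1}\le\log N_i$, it follows that
\begin{equation}\label{e_asy}
r_i\sim\ell_ik_iN_i,\qquad\log M_i(m)=N_i\log m_i+O(\ell_i).
\end{equation}

\begin{lem}\label{l_vol}
For all $m\in\mathcal M$ and $i\ge1$, we have $V_m(r_i)\ge M_i(m)$, and
\[V_m(r)\le M_i(m)\exp(r^{7/9})\qquad\text{whenever }N_i\le r\le N_i^2.\]
Moreover, $G_m$ has intermediate growth.
\end{lem}
\begin{proof}
The image $T$ of $\Lambda_1\oplus\dots\oplus\Lambda_i$ in $G_m$ has $M_i(m)$ elements. By Proposition \ref{p_E}(\ref{Eb}), they all have length at most $r_i$. This proves the lower bound.

Let $N_i\le r\le N_i^2$. Suppose that two elements of the centered $r$-ball of $G_m$ have the same image in $E/\Lambda$. They have lifts $g,g'$ of length $\le r$, and $g^{-1}g'\in\Lambda$. By Proposition \ref{p_E}(\ref{Ec}), they lie in the same coset of $T$. So $V_m(r)\le M_i(m)V_{E/\Lambda}(r)$, and Proposition \ref{p_E}(\ref{Ed}) gives the upper bound.

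In particular, $\log V_m(N_i^2)=o(N_i^2)$. By submultiplicativity, $\log V_m(r)/r$ converges, so its limit is $0$. The growth is not polynomial, by Proposition \ref{p_E}(\ref{Ee}).
\end{proof}

\begin{lem}\label{l_gap}
Let $m,m'\in\mathcal M$ and $C\ge1$. For all large $i$ such that $m'_i>m_i$, we have
\[\log V_{m'}(r_i)-\log V_m(Cr_i)\ge\frac{N_i}{2k_i}\qquad\text{and}\qquad\log V_m(Cr_i)\le2N_i\log k_i.\]
\end{lem}
\begin{proof}
By (\ref{e_k}) and (\ref{e_asy}), we have $r_i=O(\ell_iN_i^{10/9})$. So $N_i\le Cr_i\le N_i^2$ for large $i$, and
\[(Cr_i)^{7/9}=O(\ell_iN_i^{70/81})=o(N_i^{8/9})=o(N_i/k_i).\]
Here $m_i=k_i$ and $m_i'=k_i+1$. So Lemma \ref{l_vol} and (\ref{e_asy}) give
\[\log V_m(Cr_i)\le N_i\log k_i+o(N_i/k_i),\qquad\log V_{m'}(r_i)\ge N_i\log(k_i+1).\]
Since $\log(k_i+1)-\log k_i\sim1/k_i$, both inequalities follow.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem \ref{t_ex}]
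(1) Take $k_i=\lceil N_i^{1/9}\rceil$, which satisfies (\ref{e_k}). We have
\[\min\Big(\frac r{k_i},k_iN_i\Big)\le\Big(\frac r{k_i}\Big)^{11/12}(k_iN_i)^{1/12}\le r^{11/12}N_i^{-1/108}.\]
The series $\sum\ell_iN_i^{-1/108}$ converges, so $e(r)=O(r^{11/12})$. By Proposition \ref{p_iso}, the groups $G_m$ are pairwise $O(r^{11/12})$-isometric. By Lemma \ref{l_vol}, they have intermediate growth.

If $m'_i>m_i$ for infinitely many $i$, then $V_{m'}\not\preceq V_m$, by Lemma \ref{l_gap}. Choose continuum many infinite sets of positive integers with pairwise finite intersections. To each such set $I$, associate the sequence $m\in\mathcal M$ for which $m_i=k_i+1$ exactly when $i\in I$. The corresponding groups have pairwise incomparable growth functions.

(2) Take $k_i=\lceil(\log N_i)^3\rceil$. This satisfies (\ref{e_k}), because $\sum1/\log N_i$ converges. Let $H=G_m$ and $G=G_{m'}$, where $m_i=k_i$ and $m'_i=k_i+1$ for all $i$. These groups have intermediate growth and are $O(1+e)$-isometric. By (\ref{e_asy}), we have $r_i\sim N_i(\log N_i)^5$, and hence $\log r_i\sim\log N_i$. So, for large $i$,
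\[\frac{N_i}{2k_i}\ge\frac{r_i}{(\log r_i)^9}\qquad\text{and}\qquad\frac{N_i/(2k_i)}{2N_i\log k_i}=\frac1{4k_i\log k_i}\ge\frac1{(\log r_i)^4}.\]
Lemma \ref{l_gap} now gives the two required inequalities.
\end{proof}

\end{document}
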